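\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\Kr{\mathrm{Kr}}
\newcommand\Red{\mathrm{Red}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\dd{\mathbf{d}}
\newcommand\bstar{\mathbin{\boxed{\star}}}

\title{Non-crossing partitions of type $k$:\\ chains, lattice property and boxed convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'evrier proved that the non-crossing partitions of type $k$ form a cover of
constant degree of those of type A. We extend this theorem to chains of any
length, with closed formulas for every prescription of block multiplicities, and
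to any tower of moduli. We answer his question on the lattice property:
$NC^{(k)}(n)$ is a lattice if and only if $n=1$ or $k\leq 2$. We prove that all
these posets are shellable and find their homotopy type. As an application, we
realize the boxed convolution of type $k$ as the ordinary convolution in the
incidence algebra of $NC^{(k)}(n)$.
\end{abstract}

\section{Introduction}

The combinatorics of free probability \cite{ns} takes place in the lattices
$NC^{(A)}(n)$ of non-crossing partitions of Kreweras \cite{kre}. Their type B
analogues are due to Reiner \cite{rei}, who showed that they too are graded
shellable lattices whose chains are counted by product formulas. Biane, Goodman
and Nica \cite{bgn} proved that $NC^{(B)}(n)$ is an $(n+1)$-fold cover of
$NC^{(A)}(n)$. They deduced that convolution over $NC^{(B)}(n)$ is the boxed
convolution with scalars in $\CC[\varepsilon]/(\varepsilon^2)$. The resulting
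theory was later understood as infinitesimal freeness \cite{bs,fn}.

F\'evrier \cite{fev} carried infinitesimal freeness to order $k$, with scalars in
$\mathcal C_k=\CC[\varepsilon]/(\varepsilon^{k+1})$. For this purpose he
introduced the poset $NC^{(k)}(n)$ of non-crossing partitions of $[(k+1)n]$ which,
together with their Kreweras complement, reduce modulo $n$ to non-crossing
partitions. Types A and B are the cases $k=0$ and $k=1$. His main combinatorial
result \cite[Theorem 3]{fev} is that every element of $NC^{(A)}(n)$ has exactly
$$\frac{1}{(k+1)n+1}\binom{(k+1)(n+1)}{k+1}$$
preimages in $NC^{(k)}(n)$. Three matters are left open there. The proof goes
through the number $r(\lambda)$ of preimages of a given shape $\lambda$, which is
computed only for $k\leq2$. It is asked in \cite[Section 6.3]{fev} whether
$NC^{(k)}(n)$ is a lattice. Lastly, the boxed convolution of type $k$
\cite[Section 7]{fev} involves weights with $r(\lambda)$ in the denominator, so
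that it is not a convolution on the poset as in \cite{bgn}. To our knowledge, these
matters have not been taken up since.

We prove that the covering theorem holds for chains: every multichain of $m-1$
elements of $NC^{(A)}(n)$ has exactly
$$\frac1{k+1}\binom{(k+1)((m-1)n+1)}{k}$$
lifts. We also count the lifts with prescribed block multiplicities
(Theorem~\ref{lift}). The case $m=2$ contains F\'evrier's theorem and gives
$$r(\lambda)=\frac1{k+1}\prod_{i=1}^{n+1}\binom{k+1}{\lambda_i}.$$
The statement for chains can be iterated. We therefore work with the posets
$P(d_1,\ldots,d_r)$ of non-crossing partitions which reduce modulo each of
$d_1,\ d_1d_2,\ \ldots$; the type $k$ poset is $P(n,k+1)$. We count their chains
(Theorem~\ref{tower}), decide exactly which of them are lattices
(Theorem~\ref{lattice}), and prove that all of them are shellable
(Theorem~\ref{shell}). In particular $NC^{(2)}(n)$ is a lattice for every $n$,
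although it is not in general a sublattice of $NC^{(A)}(3n)$, while $NC^{(k)}(n)$
is never a lattice for $k\geq3$ and $n\geq2$. Finally we remove the weights from
the boxed convolution (Theorem~\ref{box}).

The idea behind our lifting argument is classical. Composite polynomials have
imprimitive monodromy \cite{ritt}, and Adrianov and Zvonkin \cite{az} used this to
compose plane trees; see also \cite{lz}. Proposition~\ref{key} is a counting form
of this composition, for which we give an elementary proof. The type A
enumerations that we use are those of Kreweras, Edelman \cite{ede}, and Goulden and
Jackson \cite{gj}. The fibre of the reduction above the maximal partition is
Edelman's poset of $n$-divisible partitions. Its shellability is due to Armstrong
and Thomas \cite[Section 3.7]{arm}, and our way of ordering steps inside a fibre is
in the spirit of theirs.

The paper has five further sections. Section 2 describes $NC^{(k)}(n)$ in terms of
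permutations. Section 3 contains the lifting theorem and its enumerative
consequences. Sections 4 and 5 treat the lattice property and shellability.
Section 6 gives the application to boxed convolution and infinitesimal cumulants.

\section{Non-crossing partitions of type $k$ as permutations}

We first collect the facts on type A that will be needed.

\subsection{Background on minimal factorizations}

For a permutation $w$ of a finite set $X$, let $\cyc(w)$ be its set of cycles,
fixed points included, and let $\ell(w)=|X|-|\cyc(w)|$. This is the least number of
transpositions with product $w$. A factorization $w=w_1\cdots w_m$ is
\emph{minimal} if $\ell(w)=\sum\ell(w_i)$. In that case the orbits of the group
generated by the $w_i$ are the cycles of $w$. We write $u\preceq w$ if
$w=u\,(u^{-1}w)$ is minimal. The transposition of two points of a cycle of $w$ is
$\preceq w$. If $x\preceq y$, multiplication by $x^{-1}$ maps the interval $[x,y]$
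isomorphically onto $[\mathrm{id},x^{-1}y]$.

Let $c_N=(1\,2\,\cdots\,N)$. Following Biane \cite{bia}, we identify a non-crossing
partition with the permutation whose cycles are its blocks in increasing order.
Then $NC^{(A)}(N)=\{\sigma:\sigma\preceq c_N\}$ as posets, with extreme elements
$0_N=\mathrm{id}$ and $1_N=c_N$, and $\Kr(\sigma)=\sigma^{-1}c_N$. A multichain
$\pi_1\preceq\cdots\preceq\pi_{m-1}$, completed by $\pi_0=0_N$ and $\pi_m=1_N$, is
the same thing as a minimal factorization of $c_N$ into the $m$ factors
$\pi_{i-1}^{-1}\pi_i$.

The number of minimal factorizations of a $d$-cycle into $M$ factors is
\begin{equation}\label{typeA}
\frac1d\binom{dM}{d-1},\qquad
\frac1d\prod_{i=1}^M\binom d{\lambda_i},\qquad
d^{M-1}\prod_{i=1}^M\frac{(h(\tau_i)-1)!}{\prod_j h_j(\tau_i)!},
\end{equation}
according as the factors are arbitrary \cite{kre}, have prescribed lengths
$\lambda_i$ \cite{ede}, or have prescribed cycle types $\tau_i$ \cite{gj}. The
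prescribed lengths must add up to $d-1$. Here $h(\tau)$ is the number of parts of
$\tau$ and $h_j(\tau)$ the number of parts equal to $j$.

We also use that $NC^{(A)}(N)$ has an EL-labelling \cite{bjo}. This is a labelling
of its cover relations such that each interval has exactly one maximal chain with
weakly increasing labels, and this chain lexicographically precedes all the others.

\subsection{Return maps and excess}

Let $X$ be the disjoint union of $n$ sets $F_a$ of cardinality $d$, called
\emph{fibres}. Unless otherwise stated,
$$d=k+1,\qquad N=dn,\qquad X=[N],\qquad F_a=\{x\in[N]:x\equiv a\bmod n\}.$$
Let $W$ be the group of permutations of $X$ which map fibres to fibres. Each
$\sigma\in W$ induces a permutation $\bar\sigma$ of the indices $a$.

\begin{Def}
Let $\sigma\in W$, $V\in\cyc(\bar\sigma)$ and $a\in V$. The \emph{return map} of
$\sigma$ at $F_a$ is the restriction of $\sigma^{|V|}$ to $F_a$. Its cycle type
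$\tau_V(\sigma)$ and its length $e_V(\sigma)$ do not depend on $a\in V$. The
\emph{excess} of $\sigma$ is $e(\sigma)=\sum_Ve_V(\sigma)$.
\end{Def}

The cycles of $\sigma$ above $V$ have sizes $j|V|$, where $j$ runs over the parts of
$\tau_V(\sigma)$. These parts are the \emph{multiplicities} of \cite{fev}, and the
numbers $e_V(\sigma)$ and $e_V(\Kr(\sigma))$ are the coordinates of the
\emph{shape} of $\sigma$. Counting cycles gives
\begin{equation}\label{length}
\ell(\sigma)=d\,\ell(\bar\sigma)+e(\sigma).
\end{equation}

\begin{Lem}\label{min}
A factorization $w=\sigma_1\cdots\sigma_m$ in $W$ is minimal if and only if
$\bar w=\bar\sigma_1\cdots\bar\sigma_m$ is minimal and $e(w)=\sum e(\sigma_i)$.
\end{Lem}

\begin{proof}
The conditions are sufficient by \eqref{length}. Conversely, the factors of a
minimal factorization preserve the cycles of $w$. So they preserve the union of the
fibres above any cycle of $\bar w$, and restrict there to a minimal factorization.
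We may thus assume that $\bar w$ is an $n$-cycle. Then
$d\sum\ell(\bar\sigma_i)\leq\ell(w)<dn$, whence
$\sum\ell(\bar\sigma_i)\leq n-1=\ell(\bar w)$. The reduced factorization is
therefore minimal, and \eqref{length} gives the equality of excesses.
\end{proof}

The next statement is essentially \cite[Proposition 15]{fev}. We include a short
proof.

\begin{Prop}\label{wreath}
One has $NC^{(k)}(n)=NC^{(A)}(N)\cap W$, and the reduction map is
$\Red(\sigma)=\bar\sigma$.
\end{Prop}

\begin{proof}
If $\sigma\in W$ and $\sigma\preceq c_N$, then $\bar\sigma\preceq c_n$ by
Lemma~\ref{min}. The blocks of $\sigma$ and of $\Kr(\sigma)$ reduce to those of
$\bar\sigma$ and of $\Kr(\bar\sigma)$, so $\sigma\in NC^{(k)}(n)$.

Conversely, let $\sigma\in NC^{(k)}(n)$. Let $\Gamma$ be the bipartite graph on the
blocks of $\sigma$ and of $\Kr(\sigma)$, in which each $x\in[N]$ is an edge joining
the two blocks containing it. It is connected with $N+1$ vertices, hence a tree.
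Build $\bar\Gamma$ in the same way from the two reduced partitions. Reduction maps
the edges at a vertex of $\Gamma$ onto the edges at its image. A double edge of
$\bar\Gamma$ would thus lift to an infinite walk without backtracking in a finite
tree, so there is none. Now $\Kr(\sigma)(x)=\sigma^{-1}(x+1)$ is an edge joining the
block of $x$ in $\Kr(\sigma)$ to the block of $x+1$ in $\sigma$. Its residue is
therefore determined by that of $x$. Hence $\Kr(\sigma)\in W$ and $\sigma\in W$.
\end{proof}

\begin{Def}
Let $\dd=(d_1,\ldots,d_r)$ be positive integers, $N_j=d_1\cdots d_j$ and $N=N_r$. We
denote by $P(\dd)$ the subposet of $NC^{(A)}(N)$ formed by the partitions which have
the reduction property modulo every $N_j$.
\end{Def}

Entries equal to $1$ may be deleted, and $P(n,k+1)=NC^{(k)}(n)$. By
Proposition~\ref{wreath}, $P(\dd)$ is the intersection of $NC^{(A)}(N)$ with the
group of permutations respecting congruence modulo every $N_j$. This group contains
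$c_N$. Hence $\Kr$ is an anti-automorphism of $P(\dd)$, and
$[x,y]\simeq[0_N,x^{-1}y]$ in $P(\dd)$. Moreover $P(\dd)$ is the preimage of
$P(d_1,\ldots,d_{r-1})$ under reduction modulo $N_{r-1}$.

\section{Lifting of chains}

In this section we reduce the enumeration of lifts to a type A enumeration in the
symmetric group of a single fibre.

\subsection{The lifting theorem}

No minimality is required of the lifts in the following proposition.

\begin{Prop}\label{key}
Let $w\in W$ be such that $\bar w$ is an $n$-cycle, and let $g$ be a return map of
$w$. Let $\bar w=s_1\cdots s_m$ be minimal, and choose a partition $\tau_{i,V}$ of
$d$ for each of the $M=(m-1)n+1$ pairs $(i,V)$ with $V\in\cyc(s_i)$. The number of
factorizations $w=\sigma_1\cdots\sigma_m$ in $W$ with $\bar\sigma_i=s_i$ and
$\tau_V(\sigma_i)=\tau_{i,V}$ equals the number of factorizations of $g$ into $M$
factors of cycle types $\tau_{i,V}$.
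\end{Prop}

\begin{proof}
Since class sums are central, the second number depends neither on the order of the
factors nor on the choice of $g$. We use induction on $n$, the case $n=1$ being
tautological.

Let $n\geq2$. Each index is moved by some $s_i$. As $s_i$ moves at most $2\ell(s_i)$
indices and $\sum2\ell(s_i)<2n$, some index $a$ is moved by exactly one factor $s_j$.
Take for $g$ the return map at $F_a$. For $i\neq j$, write $\sigma_i=\sigma_i'b_i$
with $b_i$ supported in $F_a$ and $\sigma_i'$ trivial on $F_a$. The type of $b_i$ on
$F_a$ is $\tau_{\{a\}}(\sigma_i)$. Put $b=b_1\cdots b_{j-1}$,
$b'=b_{j+1}\cdots b_m$ and $w'=b^{-1}wb'^{-1}$. The equation
$w=\sigma_1\cdots\sigma_m$ becomes
\begin{equation}\label{peel}
w'=\sigma_1'\cdots\sigma_{j-1}'\,\sigma_j\,\sigma_{j+1}'\cdots\sigma_m',
\end{equation}
and the return map of $w'$ at $F_a$ is $b^{-1}gb'^{-1}$.

Let $v^\flat$ be obtained from $v\in W$ by erasing the points of $F_a$ from its
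cycles, and define $s^\flat$ similarly by erasing $a$. If $\bar v$ moves $a$, this
operation preserves the types of the return maps. If $\alpha,\beta$ are trivial on
$F_a$, then $(\alpha v\beta)^\flat=\alpha^\flat v^\flat\beta^\flat$. So, the $b_i$
being fixed, $\flat$ sends the solutions of \eqref{peel} to the factorizations of
$w'^\flat$ above $\bar w^\flat=s_1^\flat\cdots s_m^\flat$. This is a bijection: on
both sides the factors of index $i\ne j$ are arbitrary lifts of $s_i^\flat$, and they
determine the remaining factor.

The factorization of $\bar w^\flat$ is minimal, since only $\bar w$ and $s_j$ have
lost one unit of length. By induction, the solutions of \eqref{peel} with the
required types are as many as the factorizations of $b^{-1}gb'^{-1}$ with types
$\tau_{i,V}$, $V\neq\{a\}$. Summing over the $b_i$ of types $\tau_{i,\{a\}}$
completes the proof.
\end{proof}

We can now prove the general form of the covering theorem.

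\begin{Theo}\label{lift}
Fix a multichain $0_n=p_0\preceq p_1\preceq\cdots\preceq p_m=1_n$ in $NC^{(A)}(n)$.
Put $s_i=p_{i-1}^{-1}p_i$ and $M=(m-1)n+1$. Consider the multichains
$0_N=\pi_0\preceq\cdots\preceq\pi_m=1_N$ in $NC^{(k)}(n)$ with $\Red(\pi_i)=p_i$, and
put $\sigma_i=\pi_{i-1}^{-1}\pi_i$. Below, $(i,V)$ runs over the $M$ pairs with
$V\in\cyc(s_i)$.
\begin{enumerate}[(i)]
\item The number of these multichains is $\displaystyle\frac1{k+1}\binom{(k+1)M}{k}$.
\item Given integers $\lambda_{i,V}\geq0$ with sum $k$, the number of those with
$e_V(\sigma_i)=\lambda_{i,V}$ is
$$\frac1{k+1}\prod_{i,V}\binom{k+1}{\lambda_{i,V}}.$$
\item Given partitions $\tau_{i,V}$ of $k+1$ with $\sum(k+1-h(\tau_{i,V}))=k$, the
number of those with $\tau_V(\sigma_i)=\tau_{i,V}$ is
$$(k+1)^{M-1}\prod_{i,V}\frac{(h(\tau_{i,V})-1)!}{\prod_jh_j(\tau_{i,V})!}.$$
\end{enumerate}
In particular $r(\lambda)=\frac1{k+1}\prod_i\binom{k+1}{\lambda_i}$.
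\end{Theo}

\begin{proof}
The return maps of $c_N$ are $(k+1)$-cycles. By Lemma~\ref{min}, a factorization of
$c_N$ above $s_1\cdots s_m$ is minimal exactly when $\sum e_V(\sigma_i)=k$. By
Proposition~\ref{key}, such factorizations are counted, type by type, by the minimal
factorizations of a $(k+1)$-cycle into $M$ factors. Now apply \eqref{typeA}.
\end{proof}

\subsection{Rank and chain enumeration}

Let $B$ be a subposet of $NC^{(A)}(n)$ containing $0_n$ and $1_n$, and let
$\tilde B=\Red^{-1}(B)\subseteq NC^{(k)}(n)$. By Lemma~\ref{min}, $x\preceq y$ in
$\tilde B$ implies $\bar x\preceq\bar y$ and $e(y)-e(x)=e(x^{-1}y)\geq0$.

\begin{Prop}\label{covers}
Let $x\prec y$ in $\tilde B$. If $e(x)=e(y)$, then $\Red$ is an isomorphism from
$[x,y]$ onto the interval $[\bar x,\bar y]$ of $B$. In general, $y$ covers $x$ in
exactly two cases:
\begin{itemize}
\item $x^{-1}y$ is a transposition of two points of a fibre (an \emph{inner step});
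\item $\bar y$ covers $\bar x$ in $B$ and $e(x)=e(y)$ (an \emph{outer step}).
\end{itemize}
Hence, if $B$ is graded with rank function $\rho$, then $\tilde B$ is graded with
rank function $\rho(\bar x)+e(x)$.
\end{Prop}

\begin{proof}
Put $w=x^{-1}y$. If $e(w)=0$, apply Lemma~\ref{min} and Proposition~\ref{key} above
each cycle of $\bar w$, with $g$ and all types trivial. Every minimal factorization
of $\bar w$ has then exactly one minimal lift, which gives the isomorphism. If
$e(w)>0$, some cycle of $w$ contains two points of a fibre. Their transposition $t$
satisfies $x\prec xt\preceq y$ and $xt\in\tilde B$. The assertions follow.
\end{proof}

\begin{Theo}\label{tower}
The poset $P(\dd)$ is self-dual and graded of rank $R=\sum_j(d_j-1)$. Its number of
multichains of $m-1$ elements is
$$Z(m)=\prod_{j=1}^r\frac1{d_j}\binom{(m-1)N_j+d_j}{d_j-1}.$$
It has $R!\prod_jN_j^{d_j-1}/d_j!$ maximal chains, and
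$$\mbox{\rm M\"ob}(0_N,1_N)=(-1)^R\prod_{j=1}^r\frac1{d_j}\binom{2N_j-2}{d_j-1}.$$
The number of multichains from $0_N$ to $1_N$ with rank jumps $\rho_1,\ldots,\rho_m$
is the coefficient of $\prod_jy_j^{d_j-1}\prod_it_i^{\rho_i}$ in
$\frac1N\prod_{i=1}^m\Phi(t_i)$, where
$$\Phi(t)=\bigl(\cdots((1+y_rt)^{d_r}+y_{r-1}t)^{d_{r-1}}+\cdots+y_1t\bigr)^{d_1}.$$
\end{Theo}

\begin{proof}
Put $N_0=1$, and let $e_j(\sigma)$ be the excess of the reduction of $\sigma$ modulo
$N_j$, for the fibres given by congruence modulo $N_{j-1}$. By
Proposition~\ref{covers} and induction, $\sum_je_j$ is a rank function.
Theorem~\ref{lift}(i), applied at each level, gives $Z(m)$. The leading coefficient
of $Z$ is the number of maximal chains divided by $R!$, and $Z(-1)$ is the M\"obius
number \cite[Chapter 3]{sta}.

For the last assertion, prescribe $e_j(\sigma_i)=e_{ij}$ with $\sum_ie_{ij}=d_j-1$.
The reduction of $\sigma_i$ modulo $N_j$ has then $q_{ij}$ cycles, where $q_{i0}=1$
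and $q_{ij}=d_jq_{i,j-1}-e_{ij}$. By Theorem~\ref{lift}(ii) and Vandermonde's
identity, the number of such factorizations is
$\frac1N\prod_{i,j}\binom{d_jq_{i,j-1}}{e_{ij}}$. Expanding $\Phi(t_i)$ from the
outside, the coefficient of $\prod_j(y_jt_i)^{e_{ij}}$ is
$\prod_j\binom{d_jq_{i,j-1}}{e_{ij}}$, as required.
\end{proof}

\begin{Rem}
The covering theorem fails for moduli which do not divide one another. The
permutations of $\mathbb Z/6$ respecting congruence modulo $2$ and modulo $3$ are the
maps $x\mapsto\pm x+b$. The non-crossing ones are $0_6$, $1_6$ and the six
reflections. Under reduction modulo $3$, the partition $0_3$ has one preimage and
each transposition has two.
\end{Rem}

\begin{Rem}
Types A and B have the Sperner property \cite{su,rei}, but this does not extend to
type $k$. By Theorem~\ref{lift}(ii), the ranks of $NC^{(4)}(2)$ have sizes
$1,62,210,210,62,1$. The $120$ partitions of excess $1$ above $1_2$ and the $120$
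partitions of excess $3$ above $0_2$ form an antichain of size $240$.
\end{Rem}

\section{The lattice property}

This section determines which of the posets $P(\dd)$ are lattices. The symbols
$\vee$ and $\wedge$ always refer to $NC^{(A)}(N)$.

\subsection{Restriction to a set of residues}

\begin{Lem}\label{restrict}
Let $\emptyset\ne S\subseteq[d_1]$. Let $X_S$ be the set of points whose residue
modulo $d_1$ is in $S$, and let $\theta$ be the partition into $X_S$ and singletons.
Then $w\wedge\theta\in P(\dd)$ for every $w\in P(\dd)$. In particular
$\theta\in P(\dd)$, and the interval $[0_N,\theta]$ of $P(\dd)$ is isomorphic to
$P(|S|,d_2,\ldots,d_r)$.
\end{Lem}

\begin{proof}
The permutation $w\wedge\theta$ is trivial outside $X_S$, and sends $x\in X_S$ to the
first of $w(x),w^2(x),\ldots$ lying in $X_S$. The exponent depends only on $x$ modulo
$d_1$, so $w\wedge\theta$ respects congruence modulo every $N_j$. The isomorphism is
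induced by the increasing bijection from $X_S$ to $[|S|N/d_1]$, which turns
congruence modulo $N_j$ into congruence modulo $|S|N_j/d_1$.
\end{proof}

Call a partition \emph{$n$-divisible} if all its block sizes are multiples of $n$.
The elements of $NC^{(k)}(n)$ with reduction $1_n$ are exactly the $n$-divisible
elements of $NC^{(A)}(N)$. Indeed, the gaps of a block are unions of blocks, so
$n$-divisibility forces $\sigma(x)\equiv x+1\bmod n$; the converse is clear.

\subsection{Two families of lattices}

\begin{Prop}\label{yes}
For every $n$, the posets $P(n,3)$ and $P(n,2,2)$ are lattices.
\end{Prop}

\begin{proof}
Let $P$ be one of these posets, and write $N=dn$ with $d=3$ or $d=4$. Fibres are
taken modulo $n$. If $d=4$, call a partition \emph{admissible} when it is invariant
under the half-turn $x\mapsto x+2n$; this is the reduction property modulo $2n$. If
$d=3$, call every partition admissible. Then $P$ consists of the admissible elements
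of $NC^{(A)}(N)\cap W$. We begin with an observation.

\smallskip
$(*)$ \emph{An admissible $n$-divisible non-crossing partition $w\ne1_N$ has no block
of more than $2n$ points, and is determined by any block of $2n$ points.}
\smallskip

This is clear for $d=3$. Let $d=4$. A block of more than $2n$ points is invariant
under the half-turn. It meets all fibres in the same number of points, which is even,
so it is $[N]$. If a block $C$ of $2n$ points is not invariant, then
$w=\{C,C+2n\}$. If it is invariant, the half-turn pairs off its gaps, whose sizes are
multiples of $n$. There are then two non-empty gaps, of $n$ points each, and they are
the other blocks. This proves $(*)$.

A finite bounded poset is a lattice as soon as any two elements covering a common
element have a least upper bound \cite[Lemma 2.1]{bez}. Since
$[x,1_N]\simeq[0_N,x^{-1}c_N]$, it suffices to show that any two atoms $u,v$ have a
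least upper bound in $P$.

By Proposition~\ref{covers}, the non-trivial blocks of an atom are pairs, and atoms
are of two kinds. A \emph{local} atom is supported in one fibre. A \emph{matching}
consists of $d$ pairs joining a fibre $F_a$ to another fibre $F_b$. Let
$S_u\subseteq[n]$ be the set of the one or two residues involved in $u$. Put
$S=S_u\cup S_v$ and $\sigma=u\vee v$. The partition $\sigma$ is admissible. It lies in
$W$, and we are done, if $|S|=1$, or if $S_u\cap S_v=\emptyset$ and no pair of $u$
crosses a pair of $v$.

In all other cases a block of $\sigma$ contains a pair of $u$ and a pair of $v$, so it
meets every fibre indexed by $S$. By Lemma~\ref{restrict}, we may assume that
$S=[n]$. The upper bounds of $u,v$ in $P$ are then the admissible $n$-divisible
partitions above $\sigma$. A least one exists if $\sigma$ is $n$-divisible. It also
exists if $\sigma$ has a block of at least $2n$ points, because by $(*)$ there is then
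at most one upper bound besides $1_N$.

Suppose first that $S_u\cap S_v\neq\emptyset$. If $n=2$, one of the atoms is a
matching, and all blocks of $\sigma$ are even. If $n=3$, the atoms are matchings
between $F_a,F_b$ and between $F_b,F_c$, and each block of $\sigma$ has equally many
points in the three fibres. In both cases $\sigma$ is $n$-divisible.

Suppose now that $S_u\cap S_v=\emptyset$, so that some pair of $u$ crosses some pair
of $v$. If $u$ is a matching, the number of its pairs crossed by a given pair of $v$
has the parity of the number of its points on one side of that pair. This number is
odd exactly when $S_u$ and $S_v$ are two crossing pairs of $[n]$. The same holds with
$u$ and $v$ exchanged.

If $S_u$ and $S_v$ do not cross, the block of $\sigma$ containing two crossing pairs
therefore contains at least $|S_u|$ pairs of $u$ and $|S_v|$ pairs of $v$. It has at
least $2n$ points, and we are done.

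If they cross, then $n=4$ and every pair of either atom crosses a pair of the other.
All blocks of $\sigma$ have even size at least $4$. We are done if all sizes are $4$,
or if one is at least $8$. Otherwise some block has size $6$. In an upper bound it
must be merged with another block of $\sigma$, giving at least $10>2n$ points. By
$(*)$, the only upper bound is $1_N$.
\end{proof}

\subsection{The classification}

\begin{Theo}\label{lattice}
Let $d_1,\ldots,d_r\geq2$. Then $P(\dd)$ is a lattice if and only if
$(d_2,\ldots,d_r)$ is empty or is one of $(2)$, $(3)$, $(2,2)$. In particular,
$NC^{(k)}(n)$ is a lattice if and only if $n=1$ or $k\leq2$.
\end{Theo}

\begin{proof}
The listed posets are lattices by \cite{kre}, \cite{rei} and Proposition~\ref{yes}.
Let $\dd$ be outside the list. An interval of a lattice is a lattice, so by
Lemma~\ref{restrict} we may assume $d_1=2$. Put $n=N_{r-1}$, which is even.

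Let $w_0$ consist of the block $C=\{1,2,n+1,n+2\}$ and of all the pairs $\{2i-1,2i\}$
disjoint from $C$. To \emph{switch} at $(x,y)$ is to replace the pairs
$\{x,x+1\},\{y,y+1\}$ by $\{x,y+1\},\{x+1,y\}$. Define $w_1$ from $w_0$ as follows.
\begin{itemize}
\item If $d_r\geq4$, switch at $(2n+1,3n+1)$.
\item If $d_r=3$, then $r\geq3$ and $n\geq4$. Switch at $(n+3,2n+3)$.
\item If $d_r=2$, then $r\geq3$; put $q=N_{r-2}$. If $d_{r-1}\geq3$, let
$(x,y)=(q+1,2q+1)$. If $d_{r-1}=2$, then $r\geq4$ and $q\geq4$; let $(x,y)=(3,q+3)$.
Switch at both $(x,y)$ and $(x+n,y+n)$.
\end{itemize}
Each switch takes place inside one gap of $C$, and two switches never use the same
gap. So $w_1$ is non-crossing.

The permutation $w_0$ reduces modulo $n$ to $\alpha=(1\,2)(3\,4)\cdots(n-1\ n)$, and
so does $w_1$ in the first two cases. In the third case $w_1$ reduces to $\alpha$
switched at $(x,y)$, which in turn reduces modulo $q$ to $(1\,2)\cdots(q-1\ q)$. Thus
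$w_0,w_1\in P(\dd)$. Both have excess $1$ at the first and last levels and $0$ at the
others, so both have rank $2$. They are distinct, and both lie above the atoms
$(1\ \,n+1)$ and $(2\ \,n+2)$. These atoms have no least upper bound.
\end{proof}

\section{Shellability}

The failure of the lattice property does no harm to the topology of $P(\dd)$. Recall
that a bounded graded poset is \emph{shellable} if its maximal chains have a total
order with the following property: whenever $F'<F$, there is $z\in F\setminus F'$ such
that $F\setminus\{z\}$ is contained in a maximal chain earlier than $F$.

Throughout this section, $n\geq2$ and $B\subseteq NC^{(A)}(n)$ is a graded shellable
subposet containing $0_n$ and $1_n$. We show that $\tilde B$ is shellable.

\subsection{Chains above a fixed chain}

Fix a maximal chain $C=(p_0,\ldots,p_m)$ of $B$. Put $s_i=p_{i-1}^{-1}p_i$ for
$1\leq i\leq m$, and $s_0=s_{m+1}=\mathrm{id}$. Let $T$ be the graph with vertices
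$(i,V)$, where $0\leq i\leq m+1$ and $V\in\cyc(s_i)$, and with edges $(i,a)$, where
$0\leq i\leq m$ and $a\in[n]$. The edge $(i,a)$ joins the vertices $(i,V)$ and
$(i+1,V')$ such that $a\in V\cap V'$. The graph is connected, with $(m+1)n$ edges and
$(m+1)n+1$ vertices. It is therefore a tree, which we root at $(0,\{1\})$.

An edge $(i,a)$ is \emph{downward} if its end nearer to the root has index $i$, and
\emph{upward} otherwise. Its \emph{depth} is the distance from the root to its farther
end. Order the edges totally so that the downward ones precede the upward ones. An
inner step $x\prec xt$, with $\bar x=p_i$ and $t$ supported in $F_a$, is said to be
\emph{located} at $(i,a)$. It also carries a label, from a fixed EL-labelling of
$NC^{(A)}(N)$.

\begin{Def}
In a saturated chain of $\Red^{-1}(C)$, an element is a \emph{descent} if the steps
before and after it are, respectively:
\begin{enumerate}
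\item two inner steps, the first located at a later edge than the second;
\item two inner steps at the same edge, the first having the larger label;
\item an inner step at an upward edge, and an outer step; or
\item an outer step, and an inner step at a downward edge.
\end{enumerate}
\end{Def}

\begin{Lem}\label{run}
If a non-empty run of inner steps lies between two outer steps, some endpoint of these
inner steps is a descent.
\end{Lem}

\begin{proof}
Either the first location is downward, or the last one is upward, or an upward
location is immediately followed by a downward one.
\end{proof}

\begin{Lem}\label{unique}
Each interval $[x,y]$ of $\Red^{-1}(C)$ has exactly one maximal chain without descent.
\end{Lem}

\begin{proof}
Let $\bar x=p_i$, $\bar y=p_j$ and $w=x^{-1}y$. If $i=j$, then $w$ is a product of
commuting permutations $w_a$ supported in the fibres $F_a$. A chain without descent
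treats the fibres in the order of the edges $(i,a)$. For each of them it runs through
an interval $[x',x'w_a]$, which is a full interval of $NC^{(A)}(N)$, and it must follow
the unique increasing chain there.

Let $i<j$. By Lemma~\ref{run} and the definition of descents, a chain without descent
has three consecutive parts:
\begin{itemize}
\item inner steps at downward edges of index $i$, with product $\kappa$;
\item $j-i$ outer steps, with product $\omega$;
\item inner steps at upward edges of index $j$, with product $\kappa'$.
\end{itemize}
Thus $w=\kappa\omega\kappa'$ and $e(\omega)=0$.

Consider the subgraph of $T$ spanned by the vertices of indices $i+1,\ldots,j$. Its
components correspond to the orbits of $\langle s_{i+1},\ldots,s_j\rangle$, that is,
to the cycles $V$ of $\bar w$. The edges leaving the component of $V$ are the $(i,a)$
and $(j,a)$ with $a\in V$, and exactly one of them leads towards the root. This edge is
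the only one among them which is downward of index $i$ or upward of index $j$. Let
$F_a$ be its fibre. Above $V$, one of $\kappa,\kappa'$ is therefore trivial and the
other is supported in $F_a$. As $e(\omega)=0$, the latter must be the return map of $w$
at $F_a$.

Conversely, define $\kappa,\kappa'$ by these return maps. Then
$\omega=\kappa^{-1}w\kappa'^{-1}$ has excess $0$, and $w=\kappa\omega\kappa'$ is minimal
by Lemma~\ref{min}. There is one chain from $x\kappa$ to $x\kappa\omega$ by
Proposition~\ref{covers}, and the two other parts are given by the case $i=j$.
\end{proof}

Order the maximal chains of $\Red^{-1}(C)$ by the sum of the depths of the locations of
their inner steps. Break ties by the lexicographic order on the sequence of these
locations, then on the sequence of labels of the inner steps, then arbitrarily.

\begin{Lem}\label{earlier}
If $z$ is a descent of a maximal chain $F$ of $\Red^{-1}(C)$, then $F\setminus\{z\}$ is
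contained in an earlier one.
\end{Lem}

\begin{proof}
Between the two neighbours of $z$, substitute the chain given by Lemma~\ref{unique}. In
case 1, two locations are exchanged and their sequence decreases. In case 2, the
locations are unchanged and the sequence of labels decreases. In cases 3 and 4, let the
outer step go from $p_{i-1}$ to $p_i$, let the inner step be supported in $F_a$, and let
$V$ be the cycle of $s_i$ containing $a$. The old location is an edge at the vertex
$(i,V)$ leading away from the root. By the proof of Lemma~\ref{unique}, the new location
is the edge at $(i,V)$ leading towards the root. So the sum of depths decreases.
\end{proof}

\subsection{The shelling}

\begin{Prop}\label{liftshell}
The poset $\tilde B$ is shellable.
\end{Prop}

\begin{proof}
By Proposition~\ref{covers}, each maximal chain of $\tilde B$ reduces onto a maximal
chain of $B$. Order the maximal chains of $\tilde B$ first by their reductions, using
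the shelling of $B$, and then as above. Let $F'<F$ have reductions $C'$ and $C$.

Suppose that $C'=C$. Let $F_0$ be the first chain above $C$ containing $F\cap F'$; then
$F_0\leq F'<F$. By Lemma~\ref{earlier}, all descents of $F_0$ lie in $F\cap F'$. If the
same were true of $F$, then Lemma~\ref{unique}, applied between consecutive elements of
$F\cap F'$, would give $F=F_0$. So some descent of $F$ is not in $F'$, and
Lemma~\ref{earlier} concludes.

Suppose that $C'<C$. There are $p\in C\setminus C'$ and $C''<C$ with
$C\setminus\{p\}\subset C''$. No element of $F$ above $p$ belongs to $F'$. If there are
several such elements, one is a descent by Lemma~\ref{run}, and Lemma~\ref{earlier}
concludes again. If there is only one, say $z$, its neighbours $x,y$ in $F$ have the
same excess. Then $[x,y]\simeq[\bar x,\bar y]$ by Proposition~\ref{covers}, and $z$ can
be replaced so as to obtain a chain above $C''$.
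\end{proof}

\begin{Theo}\label{shell}
Every poset $P(\dd)$ is shellable, hence Cohen--Macaulay. For $R\geq2$, the order
complex of $P(\dd)\setminus\{0_N,1_N\}$ has the homotopy type of a wedge of
$\prod_j\frac1{d_j}\binom{2N_j-2}{d_j-1}$ spheres of dimension $R-2$. For
$NC^{(k)}(n)$, there are
$$\frac1{n(k+1)}\binom{2n-2}{n-1}\binom{2(k+1)n-2}{k}$$
spheres, of dimension $n+k-3$.
\end{Theo}

\begin{proof}
The lattice $P(d_1)$ is shellable \cite{bjo}, and Proposition~\ref{liftshell} gives the
induction step. The proper part of a bounded graded shellable poset is homotopy
equivalent to a wedge of top-dimensional spheres. Their number is the absolute value of
the M\"obius number, which is given by Theorem~\ref{tower}.
\end{proof}

\section{Application to the boxed convolution}

We end by returning to free probability. Let $f=\sum_{n\geq1}\alpha_nz^n$ and
$g=\sum_{n\geq1}\beta_nz^n$ have coefficients in a commutative algebra. Their boxed
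convolution $f\bstar g$ \cite{ns,bgn} is the series with $n$-th coefficient
$$\sum_{p\in NC^{(A)}(n)}\ \prod_{V\in p}\alpha_{|V|}\prod_{V\in\Kr(p)}\beta_{|V|}.$$
The algebra of scalars adapted to $NC^{(k)}(n)$ turns out to be the following one.

\begin{Def}
Let $\mathcal R_k$ be the space of complex class functions on $S_{k+1}$, with the
product
$$(\alpha\beta)(w)=\sum_{u\preceq w}\alpha(u)\beta(u^{-1}w).$$
For $f=\sum\alpha_nz^n$ with coefficients in $\mathcal R_k$ and
$\sigma\in NC^{(k)}(n)$, put
$$\widehat f(\sigma)=\prod_{V\in\cyc(\bar\sigma)}\alpha_{|V|}(\tau_V(\sigma))\in\CC.$$
\end{Def}

The algebra $\mathcal R_k$ is the graded algebra of the centre of $\CC[S_{k+1}]$ for the
filtration by length, studied by Farahat and Higman \cite{fh}. In particular it is
commutative and associative.

\begin{Theo}\label{box}
For all series $f,g$ with coefficients in $\mathcal R_k$ and all $x\preceq y$ in
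$NC^{(k)}(n)$,
$$\widehat{f\bstar g}\,(x^{-1}y)=\sum_{\sigma\in[x,y]}
\widehat f(x^{-1}\sigma)\,\widehat g(\sigma^{-1}y),$$
the interval being taken in $NC^{(k)}(n)$. Moreover, sending $\varepsilon$ to the
indicator function of the transpositions embeds $\mathcal C_k$ in $\mathcal R_k$. This
embedding is onto if and only if $k\leq2$.
\end{Theo}

\begin{proof}
The right-hand side is a sum over the minimal factorizations $w=\sigma_1\sigma_2$ in $W$
of $w=x^{-1}y$. Both sides are products over the cycles of $\bar w$, so we may assume
that $\bar w$ is a single cycle, and identify it with $c_n$. By Lemma~\ref{min},
$(\bar\sigma_1,\bar\sigma_2)=(p,\Kr(p))$ for some $p\in NC^{(A)}(n)$. By the same lemma
and Proposition~\ref{key}, the terms with a given $p$ add up to the value of
$$\prod_{V\in p}\alpha_{|V|}\prod_{V\in\Kr(p)}\beta_{|V|}\in\mathcal R_k$$
at a return map of $w$. Summing over $p$ gives the left-hand side.

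Let $\chi$ be the indicator function of the transpositions. Then $\chi^i(w)\neq0$
exactly when $\ell(w)=i$. So $\chi^k\neq0=\chi^{k+1}$, which gives the embedding. The
dimension of $\mathcal R_k$ is the number of partitions of the integer $k+1$, and this
equals $k+1$ only for $k\leq2$.
\end{proof}

For $k=1$ this recovers \cite[Theorem 5.3]{bgn}. For general $k$, the boxed convolution
of type $k$ coincides with $\bstar$ over $\mathcal C_k$ by \cite[Theorem 4]{fev}. It is
thus a restriction of the convolution in the incidence algebras of the posets
$NC^{(k)}(n)$.

The weights also disappear from the formulas of \cite[Section 7]{fev} for the
infinitesimal cumulants $\kappa^{(i)}$, after a rescaling which depends only on $i$ and
$k$.

\begin{Cor}
Let $(\mathcal A,(\varphi^{(i)})_{0\leq i\leq k})$ be an infinitesimal noncommutative
probability space of order $k$. For $a=(a_1,\ldots,a_n)\in\mathcal A^n$ and
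$\pi\in NC^{(k)}(n)$, put
$$K_\pi(a)=\prod_{V\in\Red(\pi)}\frac{(k+1-e_V(\pi))!}{(k+1)!}\,
\kappa^{(e_V(\pi))}_{|V|}(a\mid V).$$
Then
$$\frac{\varphi^{(k)}(a_1\cdots a_n)}{(k+1)!}
=\sum_{\pi\in NC^{(k)}(n),\ e(\pi)=k}K_\pi(a).$$
If $\{a_1,\ldots,a_n\}$ and $\{b_1,\ldots,b_n\}$ are infinitesimally free of order $k$,
then
$$\frac{\kappa_n^{(k)}(a_1b_1,\ldots,a_nb_n)}{(k+1)!}
=\sum_{\pi\in NC^{(k)}(n)}K_\pi(a)\,K_{\Kr(\pi)}(b).$$
\end{Cor}

\begin{proof}
Put $\tilde\varphi=\sum\varphi^{(i)}\varepsilon^i/i!$ and
$\tilde\kappa=\sum\kappa^{(i)}\varepsilon^i/i!$. By \cite[Sections 3.2 and 4.2]{fev},
$$\tilde\varphi(a_1\cdots a_n)=\sum_p\tilde\kappa_p(a),\qquad
\tilde\kappa_n(a_1b_1,\ldots,a_nb_n)=\sum_p\tilde\kappa_p(a)\,\tilde\kappa_{\Kr(p)}(b),$$
with sums over $NC^{(A)}(n)$. Write
$\frac1{i!}=\binom{k+1}i\frac{(k+1-i)!}{(k+1)!}$, take the coefficients of
$\varepsilon^k$, and divide by $k+1$. The term indexed by $p$ and a shape $\lambda$
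acquires the factor $\frac1{k+1}\prod_i\binom{k+1}{\lambda_i}$. By
Theorem~\ref{lift}(ii), this is the number of $\pi$ with reduction $p$ and shape
$\lambda$. In the first formula the shape vanishes on $\Kr(p)$, which means that
$e(\pi)=k$.
\end{proof}

\end{document}
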